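\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\UAC}{\mathrm{UAC}}

\title{Short proofs of the compactness criteria in quasi-Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two criteria for precompactness established by Caetano, Gogatishvili and Opic. The first one, valid in every quasi-Banach function space, is obtained by comparing a sequence with one strictly positive function. The second one, the Kolmogorov--Riesz theorem in power quasi-Banach function spaces, is obtained from one pointwise estimate for best constant approximations on cubes. It needs neither the first criterion nor the Banach case, and the assumption of absolute continuity turns out to be superfluous. The compact embedding of abstract Besov spaces follows at once.
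\end{abstract}

\section{Introduction}

By the Kolmogorov--Riesz theorem, a subset of $L_p(\Rn)$, $1\le p<\infty$, is precompact exactly when it is bounded, uniformly small at infinity and equicontinuous under translations. Caetano, Gogatishvili and Opic carried this result over to power quasi-Banach function spaces \cite[Thm.~4.9]{CGO}. Their other main result \cite[Thm.~3.17]{CGO} describes the precompact subsets of the absolutely continuous part of any quasi-Banach function space by means of convergence in measure (for Banach function spaces, cf.\ \cite[Chap.~1, Exercise~8]{BS}).

The hardest point in \cite{CGO} is the sufficiency of the Kolmogorov--Riesz conditions. It is first proved in Banach function spaces, using mollifiers, associate spaces and the Arzel\`a--Ascoli theorem. That case is then applied to powers of the positive and negative parts of the real and imaginary parts of the functions. Finally, both implications of \cite[Thm.~3.17]{CGO} are used to return to the original space. Guo and Zhao \cite[Thms.~3.1 and~3.6]{GZ} weakened the axioms and replaced mollifiers by averages over cubes (cf.\ \cite{HH} for $L_p$). They assume that the quasi-norm is absolutely continuous and keep the reduction to the Banach case, whose idea they attribute to Tsuji \cite{Ts}. A recent variant with averaged differences \cite[Thm.~1.1]{KL} also passes through compactness in measure. For criteria in translation-invariant lattices, see \cite{Br}.

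Here the sufficiency is proved directly (see Theorem~\ref{thm:KR}). We keep the scheme of approximation by step functions from \cite{HH} and \cite[Thm.~3.1]{GZ}. However, on each cube $Q$ we replace the average of $u$ by a constant $c$ minimizing $\int_Q|u-c|^b$, where $b\in(0,1]$ is the exponent attached to the space. Approximation by constants is a known way to get compactness in $L_p$ with $p<1$ (cf., e.g., \cite[Sect.~3]{DDH}), where an integrated error estimate is enough. The observation behind our proof is that the minimizer satisfies a \emph{pointwise} error estimate, to which any lattice quasi-norm can be applied (see Lemma~\ref{lem:step}). The reduction to the Banach case then disappears, and so does the need for absolute continuity.

We also give a short proof of \cite[Thm.~3.17]{CGO} (see Theorem~\ref{thm:measure}), which is not used afterwards. Finally, we deduce the compact embedding of abstract Besov spaces (see Theorem~\ref{thm:Besov}). No result of \cite{CGO} is assumed; the textbook facts we rely on are listed in Section~\ref{sec:2}.

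\section{Notation and Preliminaries}\label{sec:2}

Throughout, $(R,\mu)$ is a $\sigma$-finite measure space, and functions equal a.e.\ are identified. The space $\Rn$ carries the Lebesgue measure $|\cdot|_n$. We write $C_0(\Rn)$ for the continuous functions with compact support and put $\Delta_hu(x):=u(x+h)-u(x)$.

A set of a.e.\ finite measurable functions is \emph{locally precompact in measure} if each sequence in it has a subsequence converging in measure, on all sets of finite measure, to an a.e.\ finite function. By F.~Riesz's subsequence theorem and $\sigma$-finiteness, it is equivalent to ask for a subsequence converging a.e.\ to such a function.

Besides Fatou's lemma and Tonelli's theorem, two classical results will be used.

\smallskip
\emph{The strong law of large numbers} (cf.\ \cite[Sect.~2.4]{Du}). If $\xi_1,\xi_2,\dots$ are independent, identically distributed and non-negative, then $\frac1m\sum_{j=1}^m\xi_j$ tends almost surely to $\mathbb{E}\xi_1\in[0,\infty]$.

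\smallskip
\emph{Lusin's theorem} (cf.\ \cite[Thm.~2.24]{Ru}). If $f$ is measurable on $\Rn$, has bounded support and $|f|\le k$, then there are $g\in C_0(\Rn)$ with $|g|\le k$ for which $|\{f\ne g\}|_n$ is arbitrarily small.

\smallskip
Let $X$ be a quasi-normed space and let $C\ge1$ be the constant in its triangle inequality. A set $K\subset X$ is \emph{precompact} if each sequence in $K$ has a subsequence converging in $X$. It is \emph{totally bounded} if it has a finite $\varepsilon$-net for each $\varepsilon>0$. As in metric spaces, the two notions agree when $X$ is complete. Bounded subsets of a finite-dimensional subspace are totally bounded, all quasi-norms on that subspace being equivalent.

The following standard fact gives the necessity in both criteria.

\begin{lem}\label{lem:uniform}
Let $T_k$, $k\in\N$, be linear operators on $X$ with $\|T_kf\|_X\le A\|f\|_X$ for all $k$ and $f$. Suppose that $T_kg\to0$ for each $g$ in a set $D\subset X$. If $K\subset\overline D$ is precompact, then $\sup_{f\in K}\|T_kf\|_X\to0$.
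\end{lem}

\begin{proof}
For each $\varepsilon>0$ the set $K$ has a finite $\varepsilon$-net $S\subset D$, and
\[
\sup_{f\in K}\|T_kf\|_X\le C\Big(A\varepsilon+\max_{g\in S}\|T_kg\|_X\Big)\underset{k}{\longrightarrow}CA\varepsilon. \qedhere
\]
\end{proof}

\section{Compactness in general quasi-Banach function spaces}

We follow the terminology of \cite{CGO}.

\begin{defn}
Let $\rho$ assign a number in $[0,\infty]$ to each measurable function $f:R\to[0,\infty]$. Consider these conditions, where $C\ge1$ is fixed:

\textbf{(P1)} $\rho(f)=0$ if and only if $f=0$ a.e., $\rho(af)=a\rho(f)$ for constants $a\ge0$, and $\rho(f+g)\le C(\rho(f)+\rho(g))$;

\textbf{(P2)} if $g\le f$ a.e., then $\rho(g)\le\rho(f)$;

\textbf{(P3)} if $f_k\uparrow f$ a.e., then $\rho(f_k)\uparrow\rho(f)$;

\textbf{(P4)} if $\mu(E)<\infty$, then $\rho(\chi_E)<\infty$.

\noindent Put $\|f\|_X:=\rho(|f|)$ for every measurable $f$ with complex or extended real values, and $X:=\{f:\|f\|_X<\infty\}$. Under \textbf{(P1)--(P3)}, $X$ is a \emph{quasi-Banach function lattice} (q-BFL). Under \textbf{(P1)--(P4)}, it is a \emph{quasi-Banach function space} (q-BFS). A \emph{Banach function space} (BFS) is a q-BFS with $C=1$ such that $\int_E|f|\,d\mu\le c_E\|f\|_X$, with $c_E<\infty$, whenever $\mu(E)<\infty$.
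\end{defn}

Iterating \textbf{(P1)} and then using \textbf{(P3)}, we get
\begin{equation}\label{eq:series}
\Big\|\sum_{j=1}^\infty|g_j|\Big\|_X\le\sum_{j=1}^\infty C^j\|g_j\|_X .
\end{equation}
This inequality and its use in the next lemma are known (cf.\ \cite{NP}, \cite{LN}).

\begin{lem}\label{lem:basic}
Let $X$ be a q-BFL.

{\rm(i)} Each $f\in X$ is finite a.e.

{\rm(ii)} If $|f_k|\to|f|$ a.e., then $\|f\|_X\le\liminf_k\|f_k\|_X$.

{\rm(iii)} Each Cauchy sequence in $X$ converges in $X$, and some subsequence converges a.e.\ to the same limit.
\end{lem}

\begin{proof}
Part (i) holds since $N\|\chi_{\{|f|=\infty\}}\|_X\le\|f\|_X$ for all $N\in\N$. Part (ii) holds since $|f_k|\ge\inf_{j\ge k}|f_j|\uparrow|f|$ a.e. Given a Cauchy sequence $\{f_k\}_k$, choose a subsequence $\{g_j\}_j$ with $\|g_{j+1}-g_j\|_X\le(2C)^{-j}$. By \eqref{eq:series} and (i), $\sum_j|g_{j+1}-g_j|<\infty$ a.e., so $g_j$ has a finite limit $f$ a.e. By (ii), $\|f-f_k\|_X\le\liminf_j\|g_j-f_k\|_X$, which tends to $0$ as $k\to\infty$.
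\end{proof}

\begin{defn}
Write $E_k\to\emptyset$ if the sets $E_k$ are measurable and $\chi_{E_k}\to0$ a.e. For a subset $K$ of a q-BFL $X$, the notation $K\subset\UAC(X)$ means that
\[
\sup_{f\in K}\|f\chi_{E_k}\|_X\underset{k}{\longrightarrow}0\quad\text{whenever } E_k\to\emptyset .
\]
The \emph{absolutely continuous part} $X_a$ consists of those $f\in X$ with $\{f\}\subset\UAC(X)$.
\end{defn}

The next result is \cite[Thm.~3.17]{CGO}. Its proof adapts the usual proof of Vitali's convergence theorem, with a strictly positive element of $X$ (a weak order unit, cf.\ \cite{LN}) in place of the constant $1$.

\begin{thm}\label{thm:measure}
For a q-BFS $X$ and $K\subset X_a$, the following are equivalent:

{\rm(a)} $K$ is precompact in $X$;

{\rm(b)} $K$ is locally precompact in measure and $K\subset\UAC(X)$.
\end{thm}

\begin{proof}
Assume (a). Lemma~\ref{lem:basic}(iii) gives local precompactness in measure. Lemma~\ref{lem:uniform}, with $D=K$ and $T_kf=f\chi_{E_k}$, gives $K\subset\UAC(X)$.

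Assume (b). Cover $R$ by sets $R_j$, $j\in\N$, of finite measure and put
\[
w:=\sum_{j=1}^\infty\frac{\chi_{R_j}}{(2C)^j(1+\|\chi_{R_j}\|_X)} .
\]
Then $w>0$ by \textbf{(P4)}, and $\|w\|_X\le1$ by \eqref{eq:series}. Any sequence in $K$ has a subsequence $\{f_k\}_k$ with a finite limit $f$ a.e. Fix $\varepsilon>0$. Then
\[
E_k:=\{|f_k-f|>\varepsilon w\}\to\emptyset,
\qquad\text{so}\qquad
\alpha_k:=\sup_{g\in K}\|g\chi_{E_k}\|_X\to0 .
\]
Lemma~\ref{lem:basic}(ii) shows that $\|f\chi_{E_k}\|_X\le\alpha_k$ as well. Since
\[
|f_k-f|\le\varepsilon w+(|f_k|+|f|)\chi_{E_k},
\]
we obtain $\|f_k-f\|_X\le C\varepsilon+2C^2\alpha_k$. As $\varepsilon$ is arbitrary, $f\in X$ and $f_k\to f$ in $X$.
\end{proof}

\section{Compactness in quasi-Banach function spaces over $\Rn$}

\begin{defn}
Let $0<b\le1$. A q-BFL $L$ is \emph{$b$-convex}, with constant $M$, if
\begin{equation}\label{eq:convex}
\Big\|\Big(\sum_{j=1}^m|g_j|^b\Big)^{1/b}\Big\|_L\le M\Big(\sum_{j=1}^m\|g_j\|_L^b\Big)^{1/b}
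\end{equation}
for all $m\in\N$ and $g_1,\dots,g_m\in L$. A q-BFS $L$ is a \emph{power q-BFS} if, for some $b\in(0,1]$, the functional $f\mapsto\||f|^{1/b}\|_L^b$ is equivalent to the norm of a BFS. A q-BFS is \emph{rearrangement-invariant} (r.i.) if equimeasurable functions have the same quasi-norm.
\end{defn}

Every power q-BFS, and in particular every BFS, is $b$-convex for some $b\in(0,1]$: to get \eqref{eq:convex}, apply the triangle inequality of the equivalent norm to $\sum_j|g_j|^b$.

We need an integral form of \eqref{eq:convex}. Minkowski-type inequalities of this kind are known (cf.\ \cite[Lem.~4.2]{CGO}, \cite[Appendix]{GZ}, \cite{AB}). The familiar device of random sampling gives a proof without duality.

\begin{lem}\label{lem:mink}
Let $L$ be a $b$-convex q-BFL over $\Rn$ with constant $M$. If $H\subset\Rn$ is a cube and $F:\Rn\times H\to[0,\infty)$ is a Borel function, then
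\[
\Big\|\Big(\frac1{|H|_n}\int_HF(\cdot,h)^b\,dh\Big)^{1/b}\Big\|_L\le M\sup_{h\in H}\|F(\cdot,h)\|_L .
\]
\end{lem}

\begin{proof}
We may assume that the supremum is finite. Let $h_1,h_2,\dots$ be independent and uniformly distributed in $H$. For each $x$, the strong law of large numbers gives, almost surely,
\[
\frac1m\sum_{j=1}^mF(x,h_j)^b\underset{m}{\longrightarrow}\frac1{|H|_n}\int_HF(x,h)^b\,dh .
\]
By Tonelli's theorem, we can fix one sequence $\{h_j\}_j$ for which this holds at a.e.\ $x$. By \eqref{eq:convex}, the $(1/b)$-th power of the left-hand side has quasi-norm at most $M\sup_{h\in H}\|F(\cdot,h)\|_L$. Now apply Lemma~\ref{lem:basic}(ii).
\end{proof}

The main step is the following estimate in terms of the modulus of continuity
\[
\omega_L(u,t):=\sup_{|h|\le t}\|\Delta_hu\|_L\in[0,\infty],\qquad t>0.
\]

\begin{lem}\label{lem:step}
Let $L$ be a $b$-convex q-BFL over $\Rn$ with constant $M$, let $u\in L$ and $\delta>0$. There is a function $s$, constant on each cube $Q=\delta(z+[0,1)^n)$, $z\in\Zn$, such that
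\[
\|u-s\|_L\le2^{(n+1)/b}M\,\omega_L(u,\sqrt n\,\delta).
\]
\end{lem}

\begin{proof}
Take a finite-valued Borel representative of $u$. For each $Q$, define $\varphi_Q:\C\to[0,\infty]$ by
\[
\varphi_Q(c):=\int_Q|u(y)-c|^b\,dy .
\]
By Fatou's lemma, $\varphi_Q$ is lower semicontinuous and tends to $\infty$ as $|c|\to\infty$. Hence it has a minimum point $c_Q$ (any point will do if $\varphi_Q\equiv\infty$). Put $s:=c_Q$ on $Q$.

Let $x\in Q$ and $H:=[-\delta,\delta]^n$, so that $Q\subset x+H$. Integrate the inequality $|u(x)-c_Q|^b\le|u(y)-u(x)|^b+|u(y)-c_Q|^b$ over $y\in Q$. Since the number $u(x)$ competes with $c_Q$ in the minimization, we get
\begin{equation}\label{eq:pointwise}
\begin{aligned}
\delta^n|u(x)-s(x)|^b&\le\varphi_Q(u(x))+\varphi_Q(c_Q)\\
&\le2\varphi_Q(u(x))\le2\int_H|\Delta_hu(x)|^b\,dh .
\end{aligned}
\end{equation}
As $|H|_n=2^n\delta^n$, the result follows from Lemma~\ref{lem:mink} with $F(x,h)=|\Delta_hu(x)|$.
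\end{proof}

\begin{thm}\label{thm:KR}
Let $L$ be a q-BFL over $\Rn$ and $K\subset L$. Consider the conditions:

{\rm(i)} $\sup_{u\in K}\|u\|_L<\infty$;

{\rm(ii)} for each $\varepsilon>0$ there is a compact set $G\subset\Rn$ with $\|u\chi_{\Rn\setminus G}\|_L<\varepsilon$ for all $u\in K$;

{\rm(iii)} $\sup_{u\in K}\omega_L(u,t)\to0$ as $t\to0+$.

\smallskip
\noindent{\rm(a)} Suppose that $L$ is, up to an equivalent quasi-norm, an r.i.\ q-BFS, and that $K\subset\overline{C_0(\Rn)}$ or $K\subset L_a$. If $K$ is precompact, then {\rm(i)--(iii)} hold.

\smallskip
\noindent{\rm(b)} Suppose that $L$ is $b$-convex for some $b\in(0,1]$; for instance, let $L$ be a power q-BFS. If {\rm(i)} and {\rm(iii)} hold, then $K_G:=\{u\chi_G:u\in K\}$ is precompact for every bounded measurable $G\subset\Rn$. If {\rm(i)--(iii)} hold, then $K$ is precompact.
\end{thm}

\begin{proof}
(a) We may assume that $L$ is r.i., so that $\|\Delta_hu\|_L\le2C\|u\|_L$. Condition (i) is clear. If $K\subset\overline{C_0(\Rn)}$, apply Lemma~\ref{lem:uniform} with $D=C_0(\Rn)$. The choice $T_ku=u\chi_{\{|x|>k\}}$ gives (ii). The choice $T_k=\Delta_{h_k}$, for an arbitrary sequence $h_k\to0$, gives (iii). Indeed, if $g\in C_0(\Rn)$, then the functions $\Delta_{h_k}g$ vanish outside a fixed ball and tend to $0$ uniformly, hence in $L$ by \textbf{(P4)}.

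It remains to check that $L_a\subset\overline{C_0(\Rn)}$. Let $0\ne f\in L_a$. Choose $a>0$ and sets $E_k\subset\{|f|>a\}$ of positive measure with $E_k\to\emptyset$. Then $\|\chi_{E_k}\|_L\le a^{-1}\|f\chi_{E_k}\|_L\to0$. By rearrangement invariance and \textbf{(P2)}, it follows that $\|\chi_E\|_L\to0$ as $|E|_n\to0$. Since $f\in L_a$, the truncations $f_k:=f\chi_{\{|f|\le k,\,|x|\le k\}}$ tend to $f$ in $L$. For fixed $k$, Lusin's theorem provides $g\in C_0(\Rn)$ making $\|f_k-g\|_L\le2k\|\chi_{\{f_k\ne g\}}\|_L$ as small as we wish.

(b) Let $\varepsilon>0$. By (iii) and Lemma~\ref{lem:step}, there is one grid of cubes $Q$ such that each $u\in K$ satisfies $\|u-s_u\|_L\le\varepsilon$ for some $s_u$ constant on these cubes. Only finitely many of them meet $G$, so the functions $s_u\chi_G$ lie in the finite-dimensional space $L\cap\operatorname{span}\{\chi_{Q\cap G}\}_Q$. They form a bounded set, by (i) and the estimate $\|s_u\chi_G\|_L\le C(\varepsilon+\|u\|_L)$. Thus they have a finite $\varepsilon$-net, which is a $2C\varepsilon$-net for $K_G$. Hence $K_G$ is totally bounded.

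If $G$ is the set given by (ii), then an $\varepsilon$-net for $K_G$ is a $2C\varepsilon$-net for $K$. So, under (i)--(iii), $K$ is totally bounded too. Since $L$ is complete by Lemma~\ref{lem:basic}(iii), both assertions follow.
\end{proof}

\begin{rem}
(i) Theorem~\ref{thm:KR} contains both parts of \cite[Thm.~4.9]{CGO} and of \cite[Thm.~4.3]{CGO}, as well as \cite[Thms.~3.1 and~3.6]{GZ}. Part (b) does not need \textbf{(P4)}, the hypothesis $K\subset L_a$ of \cite[Thm.~4.9(b)]{CGO}, or the hypothesis $L=L_a$ of \cite{GZ}.

(ii) Convexity entered only after \eqref{eq:pointwise}. Consequently, part (b) holds in every q-BFL over $\Rn$ if (iii) is replaced by the averaged condition considered in \cite[Thm.~1.1]{KL}: for some $b\in(0,1]$,
\[
\lim_{r\to0+}\ \sup_{u\in K}\Big\|\Big(r^{-n}\int_{|h|\le r}|\Delta_hu|^b\,dh\Big)^{1/b}\Big\|_L=0 .
\]
\end{rem}

\section{Compact embeddings of abstract Besov spaces}

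\begin{defn}
(cf.\ \cite[Def.~5.1]{CGO}) Given a q-BFS $L$ over $\Rn$ and a q-BFL $Y$ over $(0,1)$ with $\|\chi_{(0,1)}\|_Y=\infty$, the \emph{abstract Besov space} $B(L,Y)$ consists of those $u\in L$ for which
\[
\|u\|_{B(L,Y)}:=\|u\|_L+\|\omega_L(u,\cdot)\|_Y<\infty .
\]
\end{defn}

The following is \cite[Thm.~5.3]{CGO}, without the requirement made there that $L=L_a$ unless $L$ coincides with a BFS.

\begin{thm}\label{thm:Besov}
If $L$ is a power q-BFS over $\Rn$ and $\Omega\subset\Rn$ is bounded and measurable, then $u\mapsto u\chi_\Omega$ is a compact operator from $B(L,Y)$ into $L$.
\end{thm}

\begin{proof}
The unit ball $K$ of $B(L,Y)$ is bounded in $L$. Since $\omega_L(u,\cdot)$ is non-decreasing,
\[
\sup_{u\in K}\omega_L(u,t)\le\|\chi_{(t,1)}\|_Y^{-1},\qquad 0<t<1,
\]
where $\infty^{-1}:=0$. By \textbf{(P3)}, the right-hand side tends to $0$ as $t\to0+$. Thus Theorem~\ref{thm:KR}(b) applies with $G=\Omega$.
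\end{proof}

\end{document}
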